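\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Time functions and nontrivial expanders]{Pluriharmonic Time Functions and Nontrivial Expanding K\"ahler--Ricci Solitons}
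\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a relatively compact domain in a complex surface such that
some neighborhood of its closure immerses holomorphically into $\C^N$.
Ganguly recently showed that it carries a complete nontrivial expanding
K\"ahler--Ricci soliton with complete soliton field exactly when it is
Stein and the identity component of its automorphism group is
noncompact. We give a short proof of this theorem, of the accompanying
description of the soliton fields, and of the criterion in higher
dimensions by the adjoint representation. The main step is to construct
a pluriharmonic time function for a proper holomorphic action of
$\R^{n-1}$ in complex dimension $n$. We obtain it by comparing two
meromorphic eigenfunctions with incommensurable frequencies. This step
needs no complexification of the action, no invariant metric, and no
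Stein hypothesis.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

An expanding K\"ahler--Ricci soliton is a solution of
\begin{equation}\label{eq:soliton}
\Ric_\omega+K\omega=\Lie_Y\omega,\qquad K>0,
\end{equation}
where $\omega$ is a K\"ahler metric and $Y$ is a real holomorphic vector
field. We call it an \emph{expander} if both $\omega$ and $Y$ are
complete, and \emph{nontrivial} if $\Lie_Y\omega\not\equiv0$. The
K\"ahler--Einstein metrics of Mok--Yau \cite{MY} provide trivial
expanders on all bounded pseudoconvex domains.

Call a domain $\Omega$ in a complex manifold \emph{admissible} if it is
relatively compact and a neighborhood of $\overline\Omega$ immerses
holomorphically into some $\C^N$. For a complete real holomorphic field
$Y$ with flow $\Phi_t$, let $\T_{Y,K}(\Omega)$ be the cone of positive
closed $(1,1)$-currents $T$ such that
\begin{equation}\label{eq:homogeneous}
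\Phi_t^*T=e^{Kt}T\qquad(t\in\R).
\end{equation}
On an admissible Stein domain, Ganguly \cite{G1} solved
\eqref{eq:soliton} nontrivially whenever this cone is nonzero. In the
sequel \cite{G2}, the same author constructed such currents from the
automorphism group and settled the existence problem for nontrivial
expanders in dimension two. The purpose of this paper is to prove the
main results of \cite{G2} by a shorter route. Like \cite{G2}, we take
the facts about equation \eqref{eq:soliton} itself from \cite{G1}; they
are stated in Theorem~\ref{thm:input}. No result of \cite{G2} is
assumed.

If $\tau$ is a real pluriharmonic function with $Y\tau=1$, then
$i\partial\bar\partial e^{K\tau}$ is a nonzero element of
$\T_{Y,K}(\Omega)$. Our first theorem produces such \emph{time
functions}.

\begin{theorem}\label{thm:time}
Let $M$ be a connected complex manifold of dimension $n$ with a nonzero
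square-integrable holomorphic $n$-form. Let $\Phi$ be a proper
holomorphic action of $\R^p$ on $M$, $p\ge\max\{1,n-1\}$, and assume that
the $(1,0)$-parts of its generators are linearly independent over $\C$ at
every point. Then for each $\alpha\in\R^p$ there is a real pluriharmonic
function $\tau$ on $M$ with
\[
\tau\circ\Phi_t=\tau+\alpha\cdot t\qquad(t\in\R^p).
\]
\end{theorem}

The next three statements contain Theorem~1.2 and Corollaries~1.3
and~1.4 of \cite{G2}, and carry the same numbers.

\begin{theorem}\label{thm:adjoint}
Let $\Omega$ be a connected complex manifold of dimension $n\ge2$ on
which bounded holomorphic functions separate tangent directions. Assume
that $G=\Aut_0(\Omega)$ is a noncompact Lie group and acts properly.
Write $\g$ for its Lie algebra, and let $K>0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Let $Y\in\g$. The cone $\T_{Y,K}(\Omega)$ contains a nonzero smooth
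form if $\ad_Y$ has an eigenvalue with positive real part, and so does
$\T_{-Y,K}(\Omega)$ if $\ad_Y$ has one with negative real part. Both do
if $\ad_Y$ has a Jordan block of size at least two with eigenvalue in
$i\R$.
\item Assume that $\ad_Y$ is diagonalizable over $\C$, with spectrum in
$i\R$, whenever the flow of $Y\in\g$ is proper. Then
$G\simeq\R^p\times C$, where $C$ is compact and connected and
$1\le p\le n$. The central factor $\R^p$ acts freely and properly, and
the $(1,0)$-parts of its generators are linearly independent over $\C$ at
every point. Assume further that $p\ge n-1$ and that $\Omega$ has a
nonzero square-integrable holomorphic $n$-form. If $Y\in\g$ has nonzero
component in $\R^p$, then each of $\T_{\pm Y,K}(\Omega)$ contains a
smooth form of rank one everywhere.
\end{enumerate}
If $\Omega$ is also an admissible Stein domain, every field whose cone is
shown to be nonzero in \textup{(i)} or \textup{(ii)} is the field of a
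nontrivial expander with constant $K$.
\end{theorem}

This is slightly stronger than the version in \cite{G2}. There, part (i)
concerns proper flows, and the eigenvalue case yields a current that need
not be smooth. The last claim of (ii) is proved there for Stein manifolds
with nowhere vanishing Bergman kernel and positive definite Bergman
metric.

\begin{corollary}\label{cor:existence}
Let $\Omega$ be an admissible Stein domain of dimension $n\ge2$ with
$\Aut_0(\Omega)$ noncompact. Unless $\Aut_0(\Omega)\simeq\R^p\times C$
with $C$ compact and connected and $1\le p\le n-2$, there is a nontrivial
expander on $\Omega$ for every constant $K>0$.
\end{corollary}

In dimension two the answer is complete.

\begin{corollary}\label{cor:surface}
An admissible domain $\Omega$ in a complex surface carries a nontrivial
expander if and only if it is Stein and $\Aut_0(\Omega)$ is noncompact.

Suppose that $\Omega$ is Stein, and let $Y$ be a complete real
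holomorphic field with flow $\Phi_t$. Then $Y$ is the field of a
nontrivial expander if and only if $\{\Phi_t\}$ has noncompact closure in
$\Aut(\Omega)$. In that case, for each $K>0$, there are smooth positive
closed $(1,1)$-forms $T_\pm$, of rank one everywhere, with
$\Phi_t^*T_\pm=e^{\pm Kt}T_\pm$, and each of $\pm Y$ is the field of a
nontrivial expander with constant $K$.
\end{corollary}

Earlier work on these actions passes through their complexification.
Miebach--Oeljeklaus \cite{MO} treated proper flows on hyperbolic Stein
surfaces that are taut, or that have a Bergman metric and satisfy
$H^1(\,\cdot\,,\R)=0$. They showed that the universal globalization is a
principal $\C$-bundle over a Riemann surface, and Iannuzzi--Trapani
\cite{IT} used this to classify the taut case. The proof in
\cite[Section~5]{G2} follows the same plan. It starts from the
globalization theory of \cite{CIT}, and obtains Hausdorffness from a
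K\"ahler--Einstein moment map or from the Bergman metric \cite{IST}. It
then extends Fourier transforms of pluricanonical forms to the
globalization, proves that the complexified action is proper, and puts a
flat metric on a line bundle over the quotient.

From that proof we keep only the Fourier transform
\cite[Proposition~5.3]{G2}, a continuous analogue of the Poincar\'e
series. For a flow, it gives a meromorphic function $r$ with
$r\circ\Phi_t=e^{it}r$. Thus $\arg r$ is a multivalued time function, and
the problem is to cancel its periods. We do so on the Riemann surface $S$
of the field of meromorphic first integrals, which is Hausdorff by its
definition. The fibers over $S$ are not known to be connected, so it is
not clear at first that the periods of $\arg r$ come from $S$. The new
point is to take a second function $\tilde r$, of frequency $\sqrt2$. The
form $dr/r-d\tilde r/(\sqrt2\,\tilde r)$ does come from $S$. Its periods
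are $2\pi i(k-\tilde k/\sqrt2)$, where $k,\tilde k$ are the winding
numbers of $r,\tilde r$, and by irrationality they determine $k$.

Section~\ref{sec:prelim} lists the results that we quote.
Section~\ref{sec:time} proves Theorem~\ref{thm:time} and
Corollary~\ref{cor:surface}; a reader interested only in surfaces may
take $p=1$ there and stop at its end. Section~\ref{sec:group} proves
Theorem~\ref{thm:adjoint} and Corollary~\ref{cor:existence}.

\section{Conventions and Preliminaries}\label{sec:prelim}

Automorphism groups have the compact-open topology, and $\Aut_0$ denotes
the identity component. When $\Aut_0(\Omega)$ is a Lie group, $\g$ is the
algebra of complete real holomorphic fields with the usual bracket, and
$\ad_Y$ acts on $\g_\C=\g\otimes\C$. If $\Phi_t$ is the flow of $Y$, then
$(\Phi_t)_*=e^{-t\ad_Y}$ on $\g_\C$. A family of holomorphic functions
\emph{separates tangent directions} if no nonzero tangent vector is
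annihilated by all of their differentials. A proper action of $\R^p$ is
free, because its stabilizers are compact. Riemann surfaces are connected
and Hausdorff.

The following theorem is all that we need about solitons.

\begin{theorem}[Ganguly \cite{G1}]\label{thm:input}
Let $\Omega$ be an admissible domain.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item If $\Omega$ is Stein and $\T_{Y,K}(\Omega)\ne\{0\}$, then there is
a nontrivial expander with field $Y$ and constant $K$
\textup{\cite[Theorem~1.2]{G1}}.
\item If $\Omega$ carries an expander, then it is Stein
\textup{\cite[Theorem~1.1 and Remarks~3.6(2)]{G1}}.
\item An expander whose flow has compact closure in $\Aut(\Omega)$ is
trivial \textup{\cite[Lemma~3.1]{G1}}.
\end{enumerate}
\end{theorem}

We also use four classical facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=2.8em]
\item\label{f:ddbar} On any Riemann surface, a smooth exact real $2$-form
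equals $i\partial\bar\partial u$ for a smooth real function $u$. This
follows from Hodge theory in the compact case, and from the solvability
of the $\bar\partial$-equation otherwise \cite[\S\S19, 25]{Fo}.
\item\label{f:aut} The automorphism group of a Kobayashi hyperbolic
manifold is a Lie group acting properly \cite[Theorem~5.4.2]{Ko}.
\item\label{f:weil} A one-parameter subgroup $\R\to G$ of a Lie group
either has relatively compact image or is a proper map
\cite[Theorem~9.1]{HR}. If $G$ is connected and noncompact, the second
case occurs for some one-parameter subgroup \cite[Chapter~XV, \S3]{Ho}.
\item\label{f:milnor} A connected Lie group with a bi-invariant
Riemannian metric is isomorphic to $\R^p\times C$ with $C$ compact
\cite[Lemma~7.5]{Mi}.
\end{enumerate}
By \ref{f:weil}, when $\Aut_0(\Omega)$ is a Lie group acting properly,
every flow with noncompact closure is a proper action of $\R$.

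\begin{lemma}\label{lem:admissible}
On an admissible domain $\Omega$ of dimension $n$, bounded holomorphic
functions separate tangent directions, there is a nonzero
square-integrable holomorphic $n$-form, and $\Aut(\Omega)$ is a Lie group
acting properly.
\end{lemma}

\begin{proof}
Let $F=(F_1,\dots,F_N)$ be the immersion. Its components are bounded on
$\Omega$ and separate tangent directions. Some
$dF_{j_1}\wedge\dots\wedge dF_{j_n}$ is nonzero on $\Omega$, and it is
square-integrable because $\overline\Omega$ is compact. By the Schwarz
lemma, the Kobayashi pseudodistance dominates a positive multiple of the
distance of the Hermitian metric $\sum_j|dF_j|^2$. So $\Omega$ is
hyperbolic and \ref{f:aut} applies.
\end{proof}

\section{Construction of Pluriharmonic Time Functions}\label{sec:time}

Let $M$ and $\Phi$ be as in Theorem~\ref{thm:time}. Let $X_1,\dots,X_p$
be the generators, and let $\sigma\not\equiv0$ be a square-integrable
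holomorphic $n$-form. If $p=n$, we may replace $M$ by its product with a
disc, acting trivially on the second factor, and restrict the resulting
time function to a slice. We therefore assume that $p=n-1$.

The fields $X_j^{1,0}$ commute and are independent. Hence each point is
the center of a \emph{flow box}: a holomorphic chart $(x,w)$ onto the
product of a disc in $\C$ and a polydisc in $\C^p$, in which
$X_j^{1,0}=\partial/\partial w_j$. For small $t$ we have
$\Phi_t(x,w)=(x,w+t)$.

\subsection{Meromorphic eigenfunctions}

For $\alpha\in\R^p$, let $\E_\alpha$ be the space of meromorphic
functions on $M$ that in every flow box have the form
\begin{equation}\label{eq:eigen}
r=e^{i\alpha\cdot w}R(x),\qquad R\text{ meromorphic}.
\end{equation}
Such a function is a holomorphic map to $\mathbb P^1$. If $r\not\equiv0$,
its \emph{order} at the center of the box is the order of $R$ at $0$.
Frequencies add under multiplication and subtract under division. In
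particular $\F=\E_0$ is a field, the field of \emph{first integrals}.

The first lemma uses the Fourier transform of \cite{G2}. It is the only
place in the proof of Theorem~\ref{thm:time} where properness and
$\sigma$ are needed.

\begin{lemma}\label{lem:eigen}
For every $\alpha\in\R^p$, the space $\E_\alpha$ is nonzero.
\end{lemma}

\begin{proof}
Let $V$ be a relatively compact open set. By properness,
$E=\{t:\Phi_t(\overline V)\cap\overline V\ne\varnothing\}$ is compact.
For each $y\in M$, the set $\{t:y\in\Phi_t(V)\}$ lies in a translate of
$E$. Writing $|\sigma|^2=i^{n^2}\sigma\wedge\bar\sigma$, we get from
Tonelli's theorem
\[
\int_{\R^p}\int_V|\Phi_t^*\sigma|^2\,dt
=\int_{\R^p}\int_{\Phi_t(V)}|\sigma|^2\,dt
\le\operatorname{vol}(E)\int_M|\sigma|^2<\infty .
\]
By the mean value inequality, the integral
\[
s_\theta=\int_{\R^p}e^{-i\theta\cdot t}\,(\Phi_t^*\sigma)^{\otimes2}\,dt,
\qquad\theta\in\R^p,
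\]
therefore converges absolutely and locally uniformly to a holomorphic
section of the square of the canonical bundle. A change of variables
gives $\Phi_t^*s_\theta=e^{i\theta\cdot t}s_\theta$. So in a flow box the
coefficient of $s_\theta$ is $e^{i\theta\cdot w}$ times a holomorphic
function of $x$.

Choose $z$ with $\sigma(z)\ne0$. The function $\theta\mapsto s_\theta(z)$
is the Fourier transform of a nonzero continuous integrable function. It
is thus continuous and not identically zero, so it is nonzero near some
$\theta$. For a large integer $k$, the function
$(s_{\theta+\alpha/k}/s_\theta)^k$ is a nonzero element of $\E_\alpha$.
\end{proof}

\subsection{The Riemann surface of the first integrals}

The next lemma adapts the way in which Dedekind--Weber \cite{DW} recover
a curve from its function field. For general factorization theorems of
this kind, see Stein \cite{St}.

\begin{lemma}\label{lem:curve}
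Suppose that $\F\ne\C$. There are a Riemann surface $S$ and a holomorphic
surjection $\pi:M\to S$ such that every $f\in\F$ is the pullback of a
meromorphic function on $S$. Each point of $M$ is the center of a flow
box in which $\pi(x,w)=x^m$, for some $m\ge1$ and some local coordinate
on $S$.
\end{lemma}

\begin{proof}
Write $z\sim z'$ if $f(z)=f(z')$ for all $f\in\F$, and let
$\pi:M\to S=M/{\sim}$ be the topological quotient. The space $S$ is
connected. It is Hausdorff, because the elements of $\F$ induce
continuous maps $S\to\mathbb P^1$ that separate points.

Fix $z\in M$. The orders at $z$ of the nonzero elements of $\F$ form a
group $m\Z$ with $m\ge1$. Take $h\in\F$ of order $m$, and an arbitrarily
small flow box $B$ centered at $z$ in which $h=x^m$. The Laurent series
of any $f\in\F$ contains only powers of $x^m$. Otherwise, subtracting a
Laurent polynomial in $h$ would leave an element of $\F$ whose order is
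not in $m\Z$. Hence
\begin{equation}\label{eq:local}
f=\hat f(h)\quad\text{on }B,
\end{equation}
with $\hat f$ meromorphic on the disc $h(B)$. In particular, $\pi$ and
$h$ have the same fibers in $B$.

Now let $z'\sim z$, so that $h(z')=0$. If $f(z')=0$, then $f(z)=0$, so
$f/h$ is finite at $z$ and hence at $z'$. Thus $h$ has the least positive
order at $z'$ as well, and there is a flow box $B'$ centered at $z'$ on
which each $f\in\F$ is a meromorphic function of $h$. This function has
the same Laurent series as $\hat f$. Indeed, if $P$ is the part of that
series of degree at most $k$, then $(f-P(h))/h^k$ vanishes at $z$ and
hence at $z'$. Consequently \eqref{eq:local} holds, for all $f$, on the
neighborhood $B'\cap h^{-1}(h(B))$ of $z'$. Every point of this
neighborhood is therefore equivalent to a point of $B$.

This shows that $\pi$ is open. So $S$ is second countable, and $h$
induces a homeomorphism from the open set $\pi(B)$ onto $h(B)$. By
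\eqref{eq:local}, these charts are holomorphically compatible, and every
$f\in\F$ is meromorphic in them.
\end{proof}

\subsection{Differentials with prescribed periods}

We need the classical existence of differentials of the third kind, in a
form that covers compact and open surfaces together.

\begin{lemma}\label{lem:periods}
Let $D$ be a closed discrete subset of a Riemann surface $S$, and let
$\lambda:H_1(S\setminus D,\Z)\to\R$ be a homomorphism. There is a
meromorphic $1$-form $\gamma$ on $S$, whose poles lie in $D$ and are
simple with real residues, such that $\Im\int_c\gamma=\lambda(c)$ for
every cycle $c$ in $S\setminus D$.
\end{lemma}

\begin{proof}
Choose a locally finite family of disjoint coordinate discs $(U_q,\xi_q)$
centered at the points $q\in D$, and real functions
$\chi_q\in C_c^\infty(U_q)$ equal to $1$ near $q$. By de Rham's theorem,
there is a closed real $1$-form $a$ on $S\setminus D$ with periods
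$\lambda$. On $U_q\setminus\{q\}$ write $a=\kappa_q\,d\arg\xi_q+df_q$
with $\kappa_q\in\R$. After subtracting $\sum d(\chi_qf_q)$, we may assume
that $a=\kappa_q\,d\arg\xi_q$ near each $q$.

Let $\gamma_0$ be the $(1,0)$-form with $\Im\gamma_0=a$. It equals
$\kappa_q\,d\xi_q/\xi_q$ near $q$. The real form
$b=\Re\gamma_0-\sum\kappa_q\,d(\chi_q\log|\xi_q|)$ extends by zero over
$D$, and $db=d\gamma_0$ off $D$. By \ref{f:ddbar}, $db=d(2i\,\partial u)$
for a smooth real function $u$ on $S$. Then
$\gamma=\gamma_0-2i\,\partial u$ is a closed $(1,0)$-form on
$S\setminus D$, so it is holomorphic there. Near $D$ the form
$\partial u$ is holomorphic, and $\Im\gamma=a-du$ has periods $\lambda$.
\end{proof}

\subsection{Two incommensurable frequencies}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
By Lemma~\ref{lem:eigen}, there is a nonzero $r\in\E_\alpha$.

Suppose first that $\F=\C$. For each $k\ge1$, the function $r$ is then a
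constant multiple of the $k$th power of a nonzero element of
$\E_{\alpha/k}$. Its orders are divisible by every $k$, so it has no
zeros or poles. Its winding numbers along loops vanish for the same
reason. Hence $\log r$ is single-valued, and by \eqref{eq:eigen} we may
take $\tau=\Im\log r$.

Now suppose that $\F\ne\C$, and let $\pi:M\to S$ be given by
Lemma~\ref{lem:curve}. Choose a nonzero $\tilde r\in\E_{\sqrt2\alpha}$.
In a flow box, $r=e^{i\alpha\cdot w}R(x)$ and
$\tilde r=e^{i\sqrt2\alpha\cdot w}\tilde R(x)$, so
\begin{equation}\label{eq:difference}
\frac{dr}{r}-\frac1{\sqrt2}\frac{d\tilde r}{\tilde r}
=\frac{dR}{R}-\frac1{\sqrt2}\frac{d\tilde R}{\tilde R}
\end{equation}
involves only $x$. Its quotient by $dh$, for a nonconstant $h\in\F$,
therefore belongs to $\F$. It follows that \eqref{eq:difference} equals
$\pi^*\beta$ for a meromorphic $1$-form $\beta$ on $S$.

Let $D$ be the set of poles of $\beta$, and put
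$M^*=\pi^{-1}(S\setminus D)$. This is the complement of a possibly empty
hypersurface, so it is connected. If $r$ and $\tilde r$ have orders $k$
and $\tilde k$ at a point of $M^*$, then the residue $k-\tilde k/\sqrt2$
of \eqref{eq:difference} vanishes, which forces $k=\tilde k=0$. Thus $r$
and $\tilde r$ have no zeros or poles on $M^*$. If their winding numbers
along a loop $c$ in $M^*$ are $k$ and $\tilde k$, then
\[
\frac1{2\pi i}\int_{\pi\circ c}\beta=k-\frac{\tilde k}{\sqrt2}.
\]
Choose a $\Q$-linear map $\phi:\C\to\R$ with $\phi(1)=1$ and
$\phi(1/\sqrt2)=0$. Define a homomorphism on $H_1(S\setminus D,\Z)$ by
\[
\lambda(c')=2\pi\,\phi\Bigl(\frac1{2\pi i}\int_{c'}\beta\Bigr).
\]
For every loop $c$ in $M^*$ we then have
$\lambda(\pi\circ c)=2\pi k=\Im\int_c dr/r$. Let $\gamma$ be the form
that Lemma~\ref{lem:periods} associates with $\lambda$, and set
\[
\eta=\frac{dr}{r}-\pi^*\gamma .
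\]
On $M^*$ this is a closed holomorphic $1$-form, and its imaginary part
has no periods. So $\Im\eta=d\tau$ for a real pluriharmonic function
$\tau$ on $M^*$.

It remains to extend $\tau$. Around a point outside $M^*$, take a flow
box $B$ as in Lemma~\ref{lem:curve}, so small that
$B\setminus M^*=\{x=0\}$. On $B$,
\[
\eta=i\,\alpha\cdot dw+\kappa\,\frac{dx}{x}+g(x)\,dx,
\]
with $\kappa$ real and $g$ holomorphic. Integrating $\Im\eta=d\tau$
around a circle in the $x$-disc gives $\kappa=0$. Hence $\eta$ has a
holomorphic primitive on $B$. Its imaginary part differs from $\tau$ by a
constant on the connected set $B\cap M^*$, so $\tau$ extends to a
pluriharmonic function on $M$. Finally, $\pi$ is independent of $w$, so
$X_j\tau=\Im\eta(X_j)=\alpha_j$. Thus
$\tau\circ\Phi_t=\tau+\alpha\cdot t$.
\end{proof}

\subsection{Rank-one forms and complex surfaces}

Let $Y$ be a complete real holomorphic field, and let $\tau$ be a real
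pluriharmonic function with $Y\tau=1$. For $K>0$, the forms
\begin{equation}\label{eq:forms}
T_\pm=i\partial\bar\partial e^{\pm K\tau}
=K^2e^{\pm K\tau}\,i\,\partial\tau\wedge\bar\partial\tau
\end{equation}
are smooth, closed and positive. They have rank one everywhere, since
$d\tau$ has no zeros. The time-$t$ map of $Y$ adds $t$ to $\tau$, so
$T_\pm\in\T_{\pm Y,K}$.

\begin{proof}[Proof of Corollary~\ref{cor:surface}]
Let $\Omega$ be Stein, and let the flow of $Y$ have noncompact closure.
By Lemma~\ref{lem:admissible} and \ref{f:weil}, the flow is proper. It is
therefore free, so $Y$ has no zeros. Lemma~\ref{lem:admissible} also
supplies a nonzero square-integrable holomorphic $2$-form.
Theorem~\ref{thm:time}, with $n=2$ and $p=1$, gives a pluriharmonic
$\tau$ with $Y\tau=1$. The forms \eqref{eq:forms} have the stated
properties, and Theorem~\ref{thm:input}(a) gives the expanders with
fields $\pm Y$. If $\Aut_0(\Omega)$ is noncompact, such a field $Y$
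exists by \ref{f:weil}.

Conversely, suppose that $\Omega$ carries a nontrivial expander. By
Theorem~\ref{thm:input}(b) and (c), $\Omega$ is Stein and the flow of the
soliton field has noncompact closure. That flow lies in
$\Aut_0(\Omega)$, which is thus noncompact.
\end{proof}

\section{The Automorphism Group in Higher Dimensions}\label{sec:group}

Let $\Omega$, $G$ and $\g$ be as in Theorem~\ref{thm:adjoint}, and let
$J$ be the complex structure. The arguments of this section are shortened
versions of those in \cite[Sections~3 and~4]{G2}. The entire curve in
Lemma~\ref{lem:entire}, the integration along the flow, and the use of
G\aa rding's smoothing \cite{Ga} for Jordan blocks all appear there. Here
one bounded holomorphic function handles both cases of part (i), so the
Carath\'eodory metric and plurisubharmonic potentials are not needed.

\subsection{Two lemmas on bounded holomorphic functions}

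\begin{lemma}\label{lem:entire}
If $U,V\in\g$ commute and $U(z)+JV(z)=0$ at a point $z$, then
$U(z)=V(z)=0$.
\end{lemma}

\begin{proof}
The flows of $U$ and $V$ preserve $U$, $V$ and $J$. So $U+JV$ vanishes
along the map $s+it\mapsto\exp(sV)\exp(-tU)z$, which says that this map
is holomorphic on $\C$. Bounded holomorphic functions are constant along
it. Since they separate tangent directions, its differential is zero.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $\Phi_t$ be the flow of $Y\in\g$. Suppose that a bounded holomorphic
function $f\not\equiv0$ satisfies $f\circ\Phi_t\to0$ locally uniformly as
$t\to-\infty$. Then $\T_{Y,K}(\Omega)$ contains a nonzero smooth form for
every $K>0$.
\end{lemma}

\begin{proof}
As $f$ is nonconstant, there is a point $z$ where $f$ and $df$ are both
nonzero. Let $\nu\ge0$ be a smooth $2$-form with compact support in
$\C\setminus\{0\}$ that is positive at $f(z)$. Put
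\[
T=\int_\R e^{-Kt}\,(f\circ\Phi_t)^*\nu\,dt .
\]
On a relatively compact open set the integrand vanishes for all
sufficiently negative $t$. By Cauchy's estimates, each derivative of
$(f\circ\Phi_t)^*\nu$ is bounded there uniformly in $t$. Hence $T$ is a
smooth positive closed $(1,1)$-form. It is nonzero at $z$, and a change
of variables gives \eqref{eq:homogeneous}.
\end{proof}

\subsection{The adjoint representation}

\begin{proof}[Proof of Theorem~\ref{thm:adjoint}\textup{(i)}]
Since $Y$ may be replaced by $-Y$, it suffices to prove the claims about
$\T_{Y,K}(\Omega)$. There are $\mu\in\C$ and $0\ne V\in\g_\C$ with
$[Y,V]=\mu V$ such that either
\begin{enumerate}[label=(\alph*)]
\item $\Re\mu>0$, or
\item $\Re\mu=0$ and $[Y,W]=\mu W+V$ for some $W\in\g_\C$.
\end{enumerate}
Write $V=V_1+iV_2$ with $V_1,V_2\in\g$. On holomorphic functions $V$ acts
as the real field $V_1+JV_2$. This field is not identically zero.
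Otherwise $[V_1,V_2]=-[JV_2,V_2]=0$, and Lemma~\ref{lem:entire} would
give $V=0$. So $Vh_0\not\equiv0$ for some bounded holomorphic function
$h_0$.

For $\chi\in C_c^\infty(G)$ and a right Haar measure $dg$, put
$h(z)=\int_G\chi(g)\,h_0(gz)\,dg$. This function is bounded and
holomorphic. For $U\in\g$,
\[
h(\exp(sU)z)=\int_G\chi(g\exp(-sU))\,h_0(gz)\,dg,
\]
so $Uh$ is bounded. The same then holds for all $U\in\g_\C$. As $\chi$
runs through an approximate identity, $h\to h_0$ locally uniformly. We
may therefore choose $\chi$ so that the bounded holomorphic function
$f=Vh$ is not identically zero.

For $U\in\g_\C$, Cauchy's estimates show that
\[
\bigl((e^{-t\ad_Y}U)h\bigr)\circ\Phi_t=U(h\circ\Phi_t)
\]
is locally bounded on $\Omega$, uniformly in $t$. In case (a), taking
$U=V$ gives this bound for $e^{-\mu t}f\circ\Phi_t$. In case (b), we have
$e^{-t\ad_Y}W=e^{-\mu t}(W-tV)$ and $Wh$ is bounded, so taking $U=W$
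gives the bound for $t\,f\circ\Phi_t$. In both cases $f\circ\Phi_t\to0$
locally uniformly as $t\to-\infty$, and Lemma~\ref{lem:decay} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adjoint}\textup{(ii)}]
If the flow of $X\in\g$ is not proper, it is relatively compact by
\ref{f:weil}, and so $e^{t\ad_X}$ is bounded in $t$. Thus $\ad_X$ is
diagonalizable with spectrum in $i\R$ for every $X\in\g$. It follows that
$\tr(\ad_X^2)\le0$, with equality only when $X$ lies in the center
$\mathfrak z$. The Killing form of $\g/\mathfrak z$ is therefore negative
definite. By Cartan's criterion and the Levi decomposition,
$\g=\mathfrak z\oplus\mathfrak s$, where $\mathfrak s$ is an ideal with
negative definite Killing form. The negative of that form, together with
any inner product on $\mathfrak z$, defines a bi-invariant metric on $G$.
By \ref{f:milnor}, $G\simeq\R^p\times C$, and $p\ge1$ because $G$ is
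noncompact.

The closed subgroup $\R^p$ acts properly, hence freely. Let $X_v$ be the
field generated by $v\in\R^p$. A complex linear relation at $z$ among the
$(1,0)$-parts of the generators has the form $X_a(z)+JX_b(z)=0$ with
$a,b\in\R^p$. Lemma~\ref{lem:entire} and freeness give $a=b=0$. This
proves independence, and hence $p\le n$.

Under the further assumptions, let $Y=X_v+U$ with $v\ne0$ and $U$ in the
Lie algebra of $C$. Apply Theorem~\ref{thm:time} with $\alpha\cdot v=1$,
and average the resulting function over $C$. The average $\tau$ is
pluriharmonic and $C$-invariant. It still satisfies $X_v\tau=1$, because
$C$ commutes with $\R^p$. Thus $Y\tau=1$, and \eqref{eq:forms} gives the
required forms.
\end{proof}

The final assertion of Theorem~\ref{thm:adjoint} follows from
Theorem~\ref{thm:input}(a).

\begin{proof}[Proof of Corollary~\ref{cor:existence}]
By Lemma~\ref{lem:admissible}, Theorem~\ref{thm:adjoint} applies to
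$\Omega$, and there is a nonzero square-integrable holomorphic $n$-form.
If the assumption on $\ad_Y$ in (ii) fails for some $Y$, then (i) gives a
nonzero form for $Y$ or $-Y$. Otherwise $G\simeq\R^p\times C$, where
$p\ge n-1$ by hypothesis, and (ii) gives one. In either case
Theorem~\ref{thm:input}(a) yields the expander.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CIT}
E.~Casadio Tarabusi, A.~Iannuzzi, and S.~Trapani,
\emph{Globalizations, fiber bundles, and envelopes of holomorphy},
Math. Z. \textbf{233} (2000), 535--551.

\bibitem{DW}
R.~Dedekind and H.~Weber,
\emph{Theorie der algebraischen Functionen einer Ver\"anderlichen},
J. Reine Angew. Math. \textbf{92} (1882), 181--290.

\bibitem{Fo}
O.~Forster,
\emph{Lectures on Riemann Surfaces},
Graduate Texts in Mathematics, vol.~81, Springer, 1981.

\bibitem{G1}
S.~Ganguly,
\emph{Steinness and complete expanding K\"ahler--Ricci solitons},
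arXiv:2611.25227 (2026).

\bibitem{G2}
S.~Ganguly,
\emph{Nontrivial expanding K\"ahler--Ricci solitons and automorphism
groups of Stein domains},
arXiv:2611.31020 (2026).

\bibitem{Ga}
L.~G\aa rding,
\emph{Note on continuous representations of Lie groups},
Proc. Nat. Acad. Sci. U.S.A. \textbf{33} (1947), 331--332.

\bibitem{HR}
E.~Hewitt and K.~A. Ross,
\emph{Abstract Harmonic Analysis I}, Springer, 1963.

\bibitem{Ho}
G.~Hochschild,
\emph{The Structure of Lie Groups}, Holden-Day, 1965.

\bibitem{IST}
A.~Iannuzzi, A.~Spiro, and S.~Trapani,
\emph{Complexification of holomorphic actions and the Bergman metric},
Internat. J. Math. \textbf{15} (2004), 735--747.

\bibitem{IT}
A.~Iannuzzi and S.~Trapani,
\emph{A classification of taut, Stein surfaces with a proper
$\R$-action}, arXiv:1004.2862 (2010).

\bibitem{Ko}
S.~Kobayashi,
\emph{Hyperbolic Complex Spaces},
Grundlehren der mathematischen Wissenschaften, vol.~318, Springer, 1998.

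\bibitem{MO}
C.~Miebach and K.~Oeljeklaus,
\emph{On proper $\R$-actions on hyperbolic Stein surfaces},
Doc. Math. \textbf{14} (2009), 673--689; arXiv:0906.3395.

\bibitem{Mi}
J.~Milnor,
\emph{Curvatures of left invariant metrics on Lie groups},
Adv. Math. \textbf{21} (1976), 293--329.

\bibitem{MY}
N.~Mok and S.-T. Yau,
\emph{Completeness of the K\"ahler--Einstein metric on bounded domains
and the characterization of domains of holomorphy by curvature
conditions},
Proc. Sympos. Pure Math., vol.~39, Part~1, Amer. Math. Soc., 1983,
pp.~41--59.

\bibitem{St}
K.~Stein,
\emph{Analytische Zerlegungen komplexer R\"aume},
Math. Ann. \textbf{132} (1956), 63--93.

\end{thebibliography}

\end{document}
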